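# Tunable Nonreciprocal Many-body Physics from a Single Emitter with Delayed Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single quantum emitter with coherent delayed feedback was recently shown to simulate spin chains in which excitations hop in one direction only. Whether the nonreciprocity can be tuned was left open. We show that it can. Modulating the two waveguide couplings of one two-level emitter realizes a chain or ring with arbitrary rightward and leftward rates and phases. The spins circulate in the delay line, and the excitation left behind by an incomplete emission carries the second direction of hopping. The evolution needs no measurement or reset, and the delay does not grow with the simulated time. We prove an error bound that vanishes with the ratio of the simulated rates to the peak coupling and, for local observables, is independent of system size. We also show that the dissipation accompanying the hopping is minimal for a passive device of this kind, that homodyne feedback adds arbitrary nearest-neighbor Hamiltonians, and that postselection in the original encoding has an exponentially small success probability.

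---

*Introduction—*Much of the physics of nonreciprocal systems lies in the competition between the two directions of hopping. Their ratio sets the localization length of the skin effect, and with it the contrast between open and periodic boundaries [1,2]. In spin chains with correlated loss, the relaxation dynamics has been studied from the reciprocal to the fully nonreciprocal limit, with conflicting results for its exponents [3–5]. A scalable simulator covering this range is therefore desirable.

Building on Ref. [6], Vodenkova *et al.* [7] showed that one emitter in front of a mirror simulates a fully nonreciprocal chain. Site $j$ is the emitter during the $j$th round trip. Causality then permits only one direction of hopping, excludes a ring, and limits the simulated time to the delay. They asked whether tunable nonreciprocity can be engineered, for instance by retrodiction.

Here we answer this question with a deterministic protocol that removes all three restrictions. The spins are stored as photonic time bins, which the emitter catches and pitches in turn [8]. The new ingredient is the truncation error of this transfer. We show that the residual excitation of the emitter couples consecutive spins by a cascaded interaction, at arbitrary filling. A weak pulse sent through the delay line supplies the opposite cascade.

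Time-bin storage is itself well established. Bose–Hubbard simulators based on it use beam splitters and a separate photon–photon nonlinearity [9,10]. Universal computation with one emitter is also possible, using a multilevel atom, atom–photon gates and measurements [11,12]. Our basic protocol requires only a two-level emitter with time-dependent couplings.

*Simulating a spin chain with tunable nonreciprocity—*We consider $N\ge3$ spins on a ring, with Liouvillian

$$
\mathcal L=\sum_{j=1}^N\Big(\kappa^R_j\,\mathcal C^{\theta_j}_{j\to j+1}+\kappa^L_j\,\mathcal C^{\phi_j}_{j+1\to j}+\mathcal L_j\Big).\tag{1}
$$

Here $\mathcal L_j$ is any single-spin Lindbladian, and

$$
\mathcal C^{\theta}_{a\to b}\rho=\mathcal D[\sigma_a+e^{i\theta}\sigma_b]\rho+\tfrac12\big[e^{i\theta}\sigma_a^\dagger\sigma_b-e^{-i\theta}\sigma_b^\dagger\sigma_a,\rho\big]\tag{2}
$$

is the cascaded interaction [13]. We write $\sigma=|g\rangle\langle e|$, $n=\sigma^\dagger\sigma$ and $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. All phases and nonnegative rates are allowed. Setting both rates to zero on one bond opens the ring, and the nearest-neighbor model of Ref. [7] is the open chain with $\kappa^L_j=0$. The overall rate scale is $\kappa=\max_j(\kappa_j^R+\kappa_j^L+\|\mathcal L_j\|_\diamond)$, with $\|\cdot\|_\diamond$ the diamond norm.

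The simulator has the interaction Hamiltonian of Ref. [7], with time-dependent couplings:

$$
H_{\rm int}(t)=i\big[g_\to(t)\,b^\dagger(t+\tau)+g_\leftarrow(t)\,b^\dagger(t)\big]\sigma+\text{h.c.}\tag{3}
$$

The field obeys $[b(t),b^\dagger(t')]=\delta(t-t')$. Light emitted through $g_\to$ returns after the delay $\tau$, meets the emitter through $g_\leftarrow$, and leaves. The round-trip phase is absorbed in $g_\leftarrow$. As in Ref. [7], the local terms $\mathcal L_j$ can be applied to the emitter.

We divide time into slots of five windows, each of length $w$, and choose

$$\tau=(5N-4)\,w .$$

Slot $k$ handles spin $j=k \bmod N$ according to Table I, and $N$ slots form a cycle.

**TABLE I.** Controls in the slot of spin $j$. All controls not listed are off.

| Window | Control |
|---|---|
| 1. Catch | $g_\leftarrow=-g_c(s;\epsilon_{j-1})$ |
| 2. Send | $g_\to=(\kappa^L_{j-1})^{1/2}$ |
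| 3. Receive | $g_\leftarrow=e^{i\phi_j}(\kappa^L_j)^{1/2}$ |
| 4. Hold | $\mathcal L_j$ |
| 5. Pitch | $g_\to=g_p(s;\epsilon_j)$, then the rotation $e^{i(\pi-\theta_j)n}$ |

The rotation can be absorbed in the phases of later controls. For the pulses, let $G$ be the largest available coupling rate and $u(s)\propto\operatorname{sech}[G(s-w/2)/2]$ a normalized mode on $0\le s\le w$. With $F(s)=\int_0^s u^2$ and $\eta=\sqrt{1-\epsilon^2}$, we take

$$
g_p=\frac{\eta\,u}{\sqrt{1-\eta^2F}},\qquad g_c=\frac{\eta\,u}{\sqrt{\epsilon^2+\eta^2F}},\qquad \epsilon_j^2=\max\{\kappa_j^Rw,(\kappa w)^2\}.\tag{4}
$$

With this delay, the photon pitched in slot $k$ returns in the catch window of slot $k+N$, which belongs to the same spin. The weak pulse sent in slot $k$ returns in the receive window of slot $k+N-1$, which belongs to the previous spin. It produces leftward hopping. The pitch also leaves an amplitude $\epsilon_j$ in the emitter, and the following catch merges it into spin $j+1$. This produces rightward hopping. Each cycle advances the simulated time by $w$.

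Our main result makes this picture quantitative. Let $\Phi$ be the channel that $M$ cycles induce on the $N$ time bins, with the emitter initially in $|g\rangle$ and all other modes in vacuum. Put $T=Mw$ and

$$\delta=\kappa w\,[1+\kappa T\ln(1/\kappa w)].$$

There is an absolute constant $C$ such that, if $\kappa w\le1/C$ and $Gw\ge4\ln(1/\kappa w)$, no coupling rate exceeds $G$ and

$$
\|\Phi-e^{T\mathcal L}\|_\diamond\le CN\delta .\tag{5}
$$

Moreover, for any initial state $\rho$ and any observable $O$ on $r$ consecutive sites,

$$
\big|\operatorname{Tr}O(\Phi-e^{T\mathcal L})\rho\big|\le C\|O\|\,\big[r+\kappa T+\ln(1/\kappa w)\big]\,\delta .\tag{6}
$$

All proofs are in the End Matter. For large $G/\kappa$ one may choose $w=(4/G)\ln(G/\kappa)$. Then $\delta=O[\kappa T(\kappa/G)\ln^2(G/\kappa)]$ for $\kappa T\ge1$, and $G\tau\le20N\ln(G/\kappa)$. By Eq. (6), the ratio $G/\kappa$ needed for local observables does not grow with $N$.

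*Simulation strategies—*A product state is loaded in one preliminary cycle, by preparing the emitter before each pitch. Any other state of $N$ time-bin qubits can be injected through the input port. For readout, one measures the emitter after each catch of a final cycle. Either use of the emitter adds an error $O(\kappa w)$ per spin. Alternatively, switching off both couplings releases the many-body state as a train of photons. Table II compares the two encodings.

**TABLE II.** Nearest-neighbor chains in the two encodings.

| | Ref. [7] | This work |
|---|---|---|
| Site $j$ | Emitter in round trip $j$ | Time bin $j$ |
| Hopping | One direction | Both, in any ratio |
| Boundaries | Open | Open or periodic |
| Delay | $\tau\ge T$ | $\tau=(5N-4)w$ |
| Round trips | $N$ | About $T/w$ |
| Error | None | Eqs. (5) and (6) |

One might instead keep the encoding of Ref. [7] and condition on later measurement records. Consider any protocol in which site $j$ is read out before the initial state of site $j+1$ is supplied. It may use arbitrary operations and ancillas, and it finally accepts or rejects the run.

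Test it with the odd sites in $|g\rangle$ and site $2i$ in a $\sigma^x$ eigenstate of random sign $x_i$. Suppose the target has a backward response $\mathbb E[x_i\langle\sigma^x_{2i-1}(T)\rangle]\ge\beta>0$ for all $i$. For uniform rates and $\phi_j=\pi$, one has $\beta=\kappa^LT+O(\kappa^2T^2)$. If every test input is accepted with probability at least $p$, and the accepted runs reproduce each $\langle\sigma^x_{2i-1}\rangle$ within $\beta/2$, then

$$
p\le\exp\!\big(-\lfloor N/2\rfloor\,\beta^2/8\big).\tag{7}
$$

Thus postselection does not scale, even if only single-spin averages are required. This is a many-body counterpart of the causality bounds of Ref. [14].

*Hatano–Nelson example—*Take uniform rates, $\theta_j=\phi_j=\pi$ and $\mathcal L_j=0$. The modulation is then periodic with period $5w$. In Eq. (1), the coherences between the vacuum and a single excitation obey the Hatano–Nelson equation [1]

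$$
\dot c_j=\kappa^Rc_{j-1}+\kappa^Lc_{j+1}-(\kappa^R+\kappa^L)c_j .\tag{8}
$$

On a ring, the uniform mode is dark. Now open one bond, keeping the on-site decay uniform. The modes become $(\kappa^R/\kappa^L)^{j/2}\sin[\pi mj/(N+1)]$, and the slowest decay rate tends to $(\sqrt{\kappa^R}-\sqrt{\kappa^L})^2$ at large $N$. One device can therefore tune the skin length through its divergence at $\kappa^R=\kappa^L$ and compare the two boundary conditions. Equations (5) and (6) apply equally to the interacting problem, including drives and incoherent pumping.

*Reaching the coherent regime—*In Eq. (1), hopping always comes with loss. For a passive device, this amount of loss is unavoidable. Allow an undriven emitter arbitrary couplings $g_\to(t)$, $g_\leftarrow(t)$ and an arbitrary detuning, and store the spins in nonoverlapping time bins. If the device can approximate a ring with $\dot c_j=J_Rc_{j-1}+J_Lc_{j+1}-\gamma c_j$ to any accuracy at all times, then

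$$
\operatorname{Re}\gamma\ge|J_R|+|J_L| .\tag{9}
$$

Equation (1) attains equality for all complex $J_R$ and $J_L$, and local terms give every other allowed $\gamma$.

Measurement feedback lifts this limit. Suppose the emitter can couple through any Pauli operator in the send and receive windows, and the output is measured by ideal homodyne detection. Then one can add $-i\sum_j[h_j,\rho]$ to Eq. (1), with *arbitrary* two-spin Hamiltonians $h_j$ on the bonds. Equation (5) still holds, with $\kappa$ increased by $\max_j\|h_j\|$ and at most 20 cycles per time step $w$.

The construction adapts bus-mediated gates [15] and back-action erasure [16]. It works here because the sending spin revisits the emitter after the measurement and can be corrected. This extension covers the spin models of Refs. [3–5] for all parameters, including weak dissipation, as well as closed Heisenberg chains.

*Experimental considerations—*Unlike the scheme of Ref. [7], Table I uses separately switchable couplings to the two directions, as in directional superconducting emitters [17]. There is also a realization without chirality. Place the emitter at the closed end of the line, with one tunable coupler, and let the far mirror reflect only the light from the send and pitch windows. The catch and receive windows then have the same inputs as before, and all other windows see vacuum, so the circuit is unchanged. An end-coupled emitter with a switchable mirror was demonstrated in Ref. [18]. Its 240 ns delay holds eight 30 ns windows, so a longer line is needed.

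Our bounds assume a lossless, dispersionless line. A small photon loss rate $\gamma_{\rm wg}$ adds, to leading order, local loss at the simulated rate $\gamma_{\rm wg}\tau/w=(5N-4)\gamma_{\rm wg}$. Keeping this below the ballistic rate $\kappa/N$ gives the estimate $N\lesssim\sqrt{\kappa/5\gamma_{\rm wg}}$. The scaling is that of Ref. [7], but $\kappa$ must now lie well below $G$. In the homodyne extension, a detection efficiency $\zeta<1$ adds dephasing at a rate of order $\|h_j\|\sqrt{(1-\zeta)/\zeta}$.

*Conclusion and outlook—*One two-level emitter and one delay line can simulate nearest-neighbor spin chains with any degree of nonreciprocity, with open or periodic boundaries, and for times not limited by the delay. The price is faster control and a controlled discretization error. We have not optimized the constants in this error. It remains open whether additional delay lines give comparably simple protocols in two dimensions, and whether a passive device can evade Eq. (9) using overlapping modes.

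## End Matter

Norms of maps are diamond norms. The constant $c$ and all constants in $O(\cdot)$ are absolute.

*Rightward links—*Equation (4) gives $\exp(-\int_0^sg_p^2)=1-\eta^2F(s)$. The pitch therefore acts exactly as

$$|g\rangle\mapsto|g,0\rangle,\qquad|e\rangle\mapsto\epsilon|e,0\rangle+\eta|g,u\rangle ,$$

where $|u\rangle$ is one photon in mode $u$. We identify $\{|0\rangle,|u\rangle\}$ with the spin while it is in flight.

For $\epsilon=e^{-Gw/4}$, the pulses are $g_{p,c}^2=G/(1+e^{\mp G(s-w/2)})\le G$. Both decrease as $\epsilon$ increases. Since $\epsilon_j\ge\kappa w\ge e^{-Gw/4}$, no rate exceeds $G$.

For the catch, let $E(t,s)=\exp(-\frac12\int_s^tg_c^2)$. Then $E(w,s)^2=\epsilon^2+\eta^2F(s)$, so $g_c(s)E(w,s)=\eta u(s)$ and $E(w,0)=\epsilon$. Define the normalized mode $v(s)=g_c(s)E(s,0)/\eta$. Its overlap with $u$ is

$$\mu=\langle v|u\rangle=\frac{\epsilon}{\eta^2}\int_0^wg_c^2=\frac{2\epsilon\ln(1/\epsilon)}{\eta^2}.$$

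When $|u\rangle$ meets a ground-state emitter, the excited amplitude obeys $\dot a=-g_c^2a/2+g_cu$ with $a(0)=0$. The solution is $a(s)=[E(w,s)-\epsilon E(s,0)]/\eta$, and the outgoing field is $u-g_ca=\epsilon v$. The catch is thus the isometry

$$
\begin{aligned}
V|g,0\rangle&=|g,0\rangle, & V|e,0\rangle&=\epsilon|e,0\rangle-\eta|g,v\rangle,\\
V|g,u\rangle&=\eta|e,0\rangle+\epsilon|g,v\rangle,\quad & V|e,u\rangle&=|e,\chi\rangle+|g,\Psi_2\rangle ,
\end{aligned}\tag{10}
$$

where $\Psi_2$ is a two-photon state. The outgoing field is discarded.

Two processes contribute to $\chi(s)$. Either the emitter stays excited while the photon passes, or it emits at time $s$ and absorbs the incoming photon later. Using $\int_s^wE(w,t)g_c(t)u(t)\,dt=\eta-E(w,s)a(s)$, we find

$$
\chi(s)=\epsilon u(s)-\eta v(s)\big[\eta-E(w,s)a(s)\big]=2\epsilon u(s)-v(s).\tag{11}
$$

The pitch of spin $j$ and the catch of spin $j+1$ are consecutive and share the same $\epsilon=\epsilon_j$. Together they form a two-spin channel $\mathcal R$, which we call a rightward link.

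Let $V_0$ be $V$ with its last entry replaced by $-|e,v\rangle$, and let $\mathcal R_0$ be the resulting channel. With $D=1-(1-\eta)n$, and including the rotation in Table I, its Kraus operators are

$$
\begin{aligned}
K_0&=D_jD_{j+1}-\epsilon^2e^{-i\theta_j}\sigma_{j+1}^\dagger\sigma_j,\\
K_1&=\epsilon\big\{D_j\sigma_{j+1}+e^{-i\theta_j}\sigma_j[\eta+(1-\eta)n_{j+1}]\big\}.
\end{aligned}
$$

Expanding in $\epsilon$ gives $\mathcal R_0=\mathrm{id}+\epsilon^2\mathcal C^{\theta_j}_{j\to j+1}+O(\epsilon^4)$.

To compare $\mathcal R$ with $\mathcal R_0$, put $|d\rangle=(V-V_0)|e,u\rangle$. By Eq. (11), $\||d\rangle\|^2=4\epsilon\mu$. The only component of $|d\rangle$ with its field in $\operatorname{span}\{|0\rangle,|v\rangle\}$ is $2\epsilon\mu|e,v\rangle$.

Take any pure input, including a reference system. The two output vectors differ by $|d\rangle|\varphi\rangle$ with $\||\varphi\rangle\|\le\epsilon$, because the emitter must be excited after the pitch. The output of $V_0$ has its field in $\operatorname{span}\{|0\rangle,|v\rangle\}$, and its $|v\rangle$ component has norm at most $\|K_1\|\le2\epsilon$. Tracing out the field gives

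$$\|\mathcal R-\mathcal R_0\|\le2(2\epsilon)(2\epsilon^2\mu)+4\epsilon^3\mu=12\epsilon^3\mu .$$

Since $\epsilon_j^2\le\kappa w$ and $|\epsilon_j^2-\kappa_j^Rw|\le(\kappa w)^2$, we conclude that

$$
\mathcal R=\exp\big(w\kappa_j^R\,\mathcal C^{\theta_j}_{j\to j+1}\big)+O\big[(\kappa w)^2\ln(1/\kappa w)\big].\tag{12}
$$

In particular, $\|\mathcal R-\mathrm{id}\|\le c\kappa w$.

*Leftward links—*A send window and its matching receive window form a leftward link. If nothing acts on the two spins in between, discarding the field gives exactly $\exp(w\kappa_j^L\mathcal C_{j+1\to j}^{\phi_j})$. This is the standard cascaded mapping [6,7,13]. In our schedule other operations intervene, so we decompose the link.

The sender populates one mode $u'$, through the isometry $D'\otimes|0\rangle+\epsilon'\sigma\otimes|u'\rangle$. Here $\epsilon'^2=1-e^{-\kappa_j^Lw}\le\kappa w$ and $D'=1-(1-\sqrt{1-\epsilon'^2})\,n$. Write this map as $\sum_{m,l=0}^1\mathcal E_{ml}\otimes|m\rangle\langle l|$ in the photon number of $u'$. Then

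$$\|\mathcal E_{00}-\mathrm{id}\|\le\kappa w,\qquad\|\mathcal E_{11}\|\le\kappa w,\qquad\|\mathcal E_{10}\|=\|\mathcal E_{01}\|\le\sqrt{\kappa w}.$$

Let $\mathcal A_{ml}$ be the map on the receiver for the field input $|m\rangle\langle l|$. Both $\mathcal A_{00}$ and $\mathcal A_{11}$ are channels, and $\|\mathcal A_{00}-\mathrm{id}\|\le2\kappa w$. With $L=g_\leftarrow\sigma$, the single-photon master equation [19] reads

$$\partial_s\mathcal A_{10}=\mathcal D[L]\mathcal A_{10}+u'(s)\,[\mathcal A_{00}(\cdot),L^\dagger],\qquad\mathcal A_{10}(0)=0 .$$

Integrating it gives $\|\mathcal A_{10}\|=\|\mathcal A_{01}\|\le2\sqrt{\kappa w}$.

The link is $\sum_{ml}\mathcal A_{ml}\otimes\mathcal E_{ml}$, with each factor inserted at its own time. It therefore equals $\mathrm{id}+\Delta$, where $\Delta$ is a sum of products whose norms add up to at most $8\kappa w$. For a rightward link we set $\Delta=\mathcal R-\mathrm{id}$, and we take $c\ge8$. All other elements of the circuit are channels. Hence:

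(∗) *A circuit in which $q$ links are replaced by their $\Delta$ has norm at most $(c\kappa w)^q$.*

*Proof of Eq. (5)—*Consider the leftward link sent in slot $k$. Before it is received in slot $k+N-1$, the receiving spin undergoes only two operations. These are the rightward link that contains its catch, and the sending half of its own leftward link.

Move the reception back past these two operations, so that it directly follows the emission. Each exchange concerns two links, and it has no effect if either link is replaced by the identity. By linearity, only the term containing both $\Delta$'s changes. By (∗), each exchange costs at most $2(c\kappa w)^2$. Doing this for all links, one at a time, costs $O[NM(\kappa w)^2]$.

At the start and end of the protocol, $O(N)$ links lack one of their halves. These elements and their ideal counterparts are all $\mathrm{id}+O(\kappa w)$, so correcting them costs $O(N\kappa w)$.

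The slot of spin $j$ now applies a rightward link on the bond $(j-1,j)$, the exact leftward cascade on the same bond, and $e^{w\mathcal L_j}$. By Eq. (12), replacing all rightward links by exact exponentials costs $O[NM(\kappa w)^2\ln(1/\kappa w)]$. Each cycle is then a first-order product formula for $e^{w\mathcal L}$ [20].

For Lindbladians $\mathcal X$ and $\mathcal Y$, Duhamel's formula and contractivity give

$$\|e^{w\mathcal X}e^{w\mathcal Y}-e^{w(\mathcal X+\mathcal Y)}\|\le\tfrac12w^2\|[\mathcal X,\mathcal Y]\| .$$

Each term of Eq. (1) commutes with all but $O(1)$ others, so the product formula has error $O[N(\kappa w)^2]$ per cycle. Adding the four contributions, with $M=T/w$, proves Eq. (5).

*Proof of Eq. (6)—*We use a light-cone truncation in the spirit of Ref. [20], adapted to links with memory. Let $S$ be the support of $O$ together with a buffer of $\ell$ sites on each side. If $r+2\ell\ge N$, Eq. (5) suffices.

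Every link is an emission followed by an absorption, so it transmits influence in one direction only. In one buffer, number the bonds $1,\dots,\ell$ from the outside in. Each bond carries at most one inward link per cycle, which we label by its cycle of emission.

Write the inward links of bond 1 as $\mathrm{id}+\Delta$ and group the terms by the first cycle $m_1$ containing a $\Delta$. One term has no $\Delta$. In each of the others, the links before $m_1$ are identities and those after it are left intact. For each such term, expand bond 2 in the same way from cycle $m_1$ onward, and continue inward.

The *crossing* terms have a $\Delta$ on every bond, at cycles $m_1\le\dots\le m_\ell$. By (∗), their total norm is at most

$$P=\binom{M+\ell-1}{\ell}(c\kappa w)^\ell\le\big[ec\,(\kappa T/\ell+\kappa w)\big]^\ell .$$

Every other term is *blocked*: on some bond $i$, all inward links from cycle $m_{i-1}$ onward are identities (with $m_0=1$). Substituting $\Delta=\text{link}-\mathrm{id}$ turns it into a signed sum of physical circuits. In each of them, a causal path from outside cannot cross bond $i-1$ before cycle $m_{i-1}$, and so it never crosses bond $i$.

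Expand both buffers in this way. The part blocked on both sides gives an expectation value of $O$ that is independent of all operations outside $S$. The remainder has norm at most $2P+P^2$. Deleting all elements not contained in $S$ therefore changes $\langle O\rangle$ by at most $2(2P+P^2)\|O\|$.

The same bound holds for $e^{T\mathcal L}$, which is the limit of products of cascades with vanishing time step. For $\kappa w\le1/(4ec)$, choose $\ell=\lceil4ec\kappa T+\log_2(1/\kappa w)\rceil$. Then $P\le2^{-\ell}\le\kappa w$. The proof of Eq. (5) applies to the two truncated evolutions on $r+2\ell$ sites, which gives Eq. (6).

*Proof of Eq. (7)—*Let $y_i=\pm1$ be the outcome of measuring $\sigma^x_{2i-1}$. Put $m=\lfloor N/2\rfloor$ and $Z=\sum_{i\le m}x_iy_i$. The sign $x_i$ can be drawn after $y_i$ is recorded. Averaging over all runs thus gives

$$\mathbb E\,e^{\lambda Z}=(\cosh\lambda)^m\le e^{m\lambda^2/2}.$$

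Keeping only the accepted runs and using Jensen's inequality gives $\mathbb E\,e^{\lambda Z}\ge p\,e^{\lambda m\beta/2}$ for $\lambda>0$. The choice $\lambda=\beta/2$ proves Eq. (7).

For the quoted value of $\beta$, note that $\mathcal C^\phi_{j+1\to j}$ contributes $e^{-i\phi}\langle\sigma_j^z\sigma_{j+1}\rangle$ to $\partial_t\langle\sigma_j\rangle$. For $j=2i-1$, this is the only first-order term that depends on $x_i$. The remainder is $O(\kappa^2T^2)$ uniformly in $N$, since $\|(\mathcal L^\dagger)^2\sigma_j^x\|=O(\kappa^2)$.

*Proof of Eq. (9)—*With one excitation, let $a(t)$ be the emitter amplitude, $f(t)$ the returning field and $\omega(t)$ the detuning. Equation (3) gives

$$\dot a=-\big[i\omega+\tfrac12(|g_\to|^2+|g_\leftarrow|^2)\big]a-g_\leftarrow^*f,\qquad f(t+\tau)=g_\to(t)\,a(t).$$

The norm $|a|^2+\int_t^{t+\tau}|f|^2$ has derivative $-|f+g_\leftarrow a|^2$, so the evolution is a contraction for all controls.

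Now replace $(\omega,g_\to,g_\leftarrow)$ by $(0,|g_\to|,-|g_\leftarrow|)$ and the initial data by their moduli. The new solution bounds $|a|$ and $|f|$ pointwise, and it is also a contraction. The moduli of nonoverlapping modes are still orthonormal. Hence, for any transfer matrix $U$ between time bins, the matrix of moduli $(|U_{ij}|)$ is bounded entrywise by a contraction and has norm at most 1.

For the target ring at small $t$, each row of this matrix sums to $1+t(|J_R|+|J_L|-\operatorname{Re}\gamma)+O(t^2)$. Applying it to the uniform vector proves Eq. (9).

*Homodyne extension—*Let $A$ and $B$ be Pauli operators of the sender and the receiver. In Eq. (3), replace $g_\to\sigma$ by $-i\alpha A/\sqrt{2w}$ in the send window, and $g_\leftarrow\sigma$ by $\nu B/\sqrt{2w}$ in the receive window. The two windows act exactly as $e^{-i\alpha A\hat q}$ and $e^{-i\nu B\hat p}$, where $\hat q,\hat p$ are the quadratures of the flat mode of the window.

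Measure $\hat q$ at the output. For outcome $q$, apply $e^{i\alpha Aq}$ to the sender in its next hold window, which lies in the following slot. With $\psi_0(q)=\pi^{-1/4}e^{-q^2/2}$, the Kraus operator is

$$
e^{i\alpha Aq}\langle q|e^{-i\nu B\hat p}e^{-i\alpha A\hat q}|\psi_0\rangle=e^{i\alpha\nu AB}\,\psi_0(q-\nu B).\tag{13}
$$

Integrating over $q$ gives the unitary $e^{i\alpha\nu AB}$, together with dephasing that multiplies the coherence between eigenstates of $B$ by $e^{-\nu^2}$. The choice $\alpha=1$, $\nu=-hw$ implements $e^{-iwhAB}$ with error at most $(hw)^2$.

By a singular value decomposition, each $h_j$ is a sum of single-spin terms and at most three products $hAB$ with $|h|\le\|h_j\|$. The single-spin terms join $\mathcal L_j$. The bonds of a ring split into at most three sets of disjoint bonds, so nine layers of gates suffice.

Each layer takes two cycles, in which we set $\epsilon^2=(\kappa w)^2$. Replacing the rightward links of these cycles by identities costs $O[N(\kappa w)^2]$, after which Eq. (13) applies. Two further cycles send and receive one round of the links of Eq. (1), to which the proof of Eq. (5) applies. The result is again a first-order product formula with error $O[N(\kappa w)^2\ln(1/\kappa w)]$ per step, using at most 20 cycles.

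With detection efficiency $\zeta$, the estimate of $q$ has added Gaussian noise of variance $(1-\zeta)/2\zeta$. This multiplies the sender's coherence by $e^{-\alpha^2(1-\zeta)/\zeta}$. Choosing $\alpha^2=|h|w\sqrt{\zeta/(1-\zeta)}$ at fixed $\alpha\nu=-hw$ makes the dephasing rate of both spins equal to $|h|\sqrt{(1-\zeta)/\zeta}$.
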